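# Confined Skyrmions beyond the moduli approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skyrmions confined by a global vortex have so far been obtained from a leading-order effective theory and from lattice relaxation. We prove that they are smooth solutions of the full field equations without higher-derivative terms. A confined half-Skyrmion exists for every deformation mass at which its host vortex exists, with no separation of scales. A Skyrmion of unit charge exists for small deformation mass, and in that regime both solutions are linearly stable against all perturbations. We also prove that a domain wall cannot host a static lump of finite excess energy unless the model is modified.

## I. Introduction

A soliton that collapses in the bulk can survive inside another soliton. Such composites relate field theories in different dimensions, and many examples are collected in Ref. [1]. Skyrmions are a natural test case, since in the bulk they need a higher-derivative term to evade Derrick's theorem [2].

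Gudnason and Nitta [3] proposed that a vortex can take over the role of that term. In a Skyrme model with a potential inspired by two-component Bose-Einstein condensates (BECs), the vortex carries a $U(1)$ modulus. A sine-Gordon kink of this modulus has baryon number $1$ or $1/2$. The evidence was a leading-order effective theory [4] together with lattice relaxation. Half-Skyrmions were later obtained by the same methods for a simpler potential [5], and related kinks in vortex cores have recently been studied at electroweak interfaces [6].

To our knowledge, no existence or stability proof is available. The question is not a formality. The same two methods also produce a lump on a domain wall [3, 7], and we show below that this lump is not an exact solution.

In this paper, we treat the potentials of Refs. [3] and [5] without approximation. The main observation is that a kink can only squeeze the vortex core. The straight vortex can therefore be imposed as a constraint on the core size, and the constraint turns out to be inactive. This works even for the deformed BEC potential, where the vortex lives in a false vacuum and the energy is unbounded below.

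We regard the solution as a path of transverse profiles, an idea taken from the theory of layered solutions [8]. For regularity we adapt arguments from harmonic map theory [9–11]. Symmetric minimizers can be singular on the axis for other targets [12], so this step needs care. The stability analysis starts from the mode decomposition used for Ginzburg-Landau vortices [13].

This paper is organized as follows. Sec. II gives the models and the results. Sec. III constructs the host vortex, and Sec. IV sets up the exact theory on its world volume. Sec. V treats the full solutions and Sec. VI their stability. Sec. VII contains a summary and discussion. Two appendices supply the elliptic estimates.

## II. The models

The field is $n=(\phi_1,\phi_2)\in S^3$, with $\phi_1=n_1+in_2$ and $\phi_2=n_3+in_4$. The static energy density and field equation are

$$
e(n)=\tfrac12|\nabla n|^2+V(n),\qquad -\Delta n+V'(n)=\Lambda n,\qquad \Lambda=|\nabla n|^2+n\cdot V'(n), \tag{1}
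$$

where $V'$ is the gradient in $\mathbb R^4$. We set the host mass $M$ to one, so that our $m$ is the ratio $m_3/M$ of Ref. [3].

Model 1, which has domain walls, is given by $V=\frac12(1-n_4^2)$. Model 2, which has vortices, is given by

$$
V=\tfrac12\rho(1-\beta\rho)-\tfrac12m^2n_3^a,\qquad \rho=|\phi_2|^2,\qquad a\in\{1,2\}. \tag{2}
$$

Here $\beta=1$ is the BEC potential of Ref. [3], and $\beta=0$ is the vortex potential of Ref. [5]. In model 2,

$$
-\Delta\phi_1=\Lambda\phi_1,\qquad -\Delta n_4=\nu n_4,\qquad \nu=\Lambda-1+2\beta\rho. \tag{3}
$$

In cylindrical coordinates $(r,\theta,z)$, we call a field *equivariant* if

$$
\phi_1=ue^{i\theta}=\sin f\,e^{i\theta},\qquad \phi_2=v+iw=\cos f\,e^{i\chi},\qquad 0\le f\le\tfrac\pi2,
$$

with $p=(u,v,w)$ depending only on $(r,z)$. Let $U(f)$ be the value of $V$ at $\chi=0$. Then

$$
e=e_0(f)+\tfrac12\cos^2\! f\,|\nabla\chi|^2+\tfrac12m^2\cos^a\! f\,(1-\cos^a\chi),\qquad
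e_0=\tfrac12|\nabla f|^2+\frac{\sin^2f}{2r^2}+U(f). \tag{4}
$$

The last two terms of $e$ are nonnegative and do not increase with $f$.

A *vortex* is a smooth solution $N=(\sin F\,e^{i\theta},\cos F)$ with $F=F(r)$, $0<F<\pi/2$ for $r>0$, and $\cos F\to g_\infty$ at infinity. For $a=2$ we have $g_\infty=0$. For $a=1$, $g_\infty$ is the smallest positive root of $g-2\beta g^3=m^2/2$.

Sec. III shows that if a vortex exists, there is one with the largest profile $F$, that is, with the thinnest core. This will be our host. We write $G=\cos F$ and $N_\pm=(\sin F\,e^{i\theta},\pm G)$.

The baryon number $B$ is the integral of the pulled-back normalized volume form of $S^3$, taken first over the transverse plane. The excess energy $\mathcal E$ is measured relative to the host, as defined in Eq. (11). The second variation, for $\xi\in C_c^\infty(\mathbb R^3,\mathbb R^4)$ with $\xi\cdot n=0$, is

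$$
Q(\xi)=\int d^3x\,\big(|\nabla\xi|^2-\Lambda|\xi|^2+V''(n)[\xi,\xi]\big).
$$

**Theorem 1.** *Let $a=2$. There is a threshold $m_*$ such that a vortex exists for $m<m_*$ and none exists for $m>m_*$. For $\beta=1$ it satisfies $\frac13\le m_*\le\frac12$, and for $\beta=0$ it equals $1$. For every $m>0$ at which a vortex exists, Eq. (1) has a smooth equivariant solution tending uniformly to $N_\pm$ as $z\to\pm\infty$, with*

$$
B=\tfrac12,\qquad 0<\mathcal E<2m\int G^2\,d^2x .
$$

**Theorem 2.** *Let $a=1$. For all sufficiently small $m>0$, Eq. (1) has a smooth equivariant solution with $B=1$ and finite $\mathcal E$, tending uniformly to $N$ as $z\to\pm\infty$.*

**Theorem 3.** *The solutions constructed for Theorems 1 and 2 satisfy $Q\ge0$ in every angular mode $|\ell|\ne1$. For sufficiently small $m$, they satisfy $Q(\xi)\ge0$ for all $\xi$.*

**Theorem 4.** *In model 1, let $n$ be a smooth solution tending to the two opposite vacua as $x\to\pm\infty$ for each $(y,z)$. If its energy in excess of the flat wall is finite, then $n$ is a flat wall with constant moduli.*

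Below, $m$ is always small when $a=1$. Positive constants $C,c$ may depend on $m$, but they are uniform as $m\to0$.

We will often use that the axis has zero capacity. A logarithmic cutoff shows that a bounded $H^1_{\rm loc}$ solution in $r>0$ is a weak solution across the axis. It also shows that $Q$ need only be tested in $r>0$.

## III. Vortices as host solitons

The vortex equation is

$$
F''+\frac{F'}r=\frac{\sin F\cos F}{r^2}+U'(F),\qquad
U'(F)=\sin F\cos F\Big(2\beta\cos^2F-1+\frac a2m^2\cos^{a-2}F\Big). \tag{5}
$$

A subsolution is a function whose left-hand side is at least its right-hand side.

**An upper barrier.** Let $\bar f_\varepsilon=\min\{2\arctan\sqrt{r/\varepsilon},\,\pi/2\}$ with $\varepsilon\le\frac12$. For $r<\varepsilon$ its Laplacian is $\sin\bar f_\varepsilon\cos\bar f_\varepsilon/(4r^2)$. Since $U'(f)\ge-\sin f\cos f$, it is a strict supersolution there. It is also a supersolution on the whole half-line.

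Any vortex is $O(r)$ at the origin, so it lies below $\bar f_\varepsilon$ for small $\varepsilon$. No first contact can occur as $\varepsilon$ is increased. Hence every vortex lies below $\bar f=\bar f_{1/2}$.

The method of sub- and supersolutions gives a greatest solution $F$ of Eq. (5) with $0\le F\le\bar f$. It is the decreasing limit of the greatest solutions on $[1/j,j]$ with boundary values $\bar f$, and it dominates every subsolution with values in $[0,\bar f]$. The strong maximum principle gives $F<\pi/2$. Near the origin $F=O(r^{1/2})$, and Eq. (5) gives $F'=O(r^{-1/2})$. Thus $N\in H^1_{\rm loc}$, and $N$ is smooth by Lemma A1.

**A lower barrier.** Put $\tan F=e^\psi$. Eq. (5) becomes

$$
\psi''+\frac{\psi'}r-\frac1{r^2}-\psi'^2\tanh\psi+1-2\beta\cos^2F=\frac a2m^2\cos^{a-2}F. \tag{6}
$$

We have $1-2\beta\cos^2F\ge\tanh\psi$, with equality for $\beta=1$.

Take $\psi=\ln t+2(t-1)$ with $t=r/3$, and put $s=\psi'-1=(1-t)/(3t)$. Since $\psi$ and $s$ have opposite signs, the left side of Eq. (6) is at least

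$$
\tfrac19-s^2+|s|(2+s)|\tanh\psi| .
$$

This is at least $\frac19$, because

$$
|\tanh\psi|\ge\frac{|1-t^2|}{1+t^2}\ge\frac{|1-t|}{1+5t}=\frac{|s|}{2+s}.
$$

At $r=12$ we have $\psi>7$ and $\psi'=\frac34$. Beyond this point, modify $\psi$ so that $-\frac14\le\psi''\le0$, $\psi'\ge0$, and $\psi$ is eventually constant. The left side of Eq. (6) is then at least $-\frac14-\frac1{144}+\frac7{16}\tanh7>\frac19$.

The resulting profile $\underline f\le\bar f$ is a subsolution for $a=2$ and $m\le\frac13$. It is also one for $a=1$ and small $m$, since $\cos\underline f$ is bounded below. In these cases $F\ge\underline f$, so $G<10^{-3}$ for $r\ge12$. Lemma A2 then shows that $N$ is a vortex.

**The threshold for $a=2$.** A vortex at mass $m$ is a subsolution at any smaller mass, so the allowed masses form an interval.

For $\beta=0$, rescaling the $m=0$ vortex gives one for every $m<1$. For $m\ge1$, the quantity $rF'$ is positive and increasing, which is incompatible with bounded $F$.

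For $\beta=1$, suppose there is a vortex with $m>\frac12$. Since $\psi\to-\infty$ at the origin, $\psi'>1$ somewhere. Wherever $\psi'=1$, Eq. (6) gives

$$
\psi''=m^2-\frac1r+\frac1{r^2}\ge m^2-\frac14>0 .
$$

Hence $\psi'$ stays above $1$. Once $r\ge8$ and $\tanh\psi\ge\frac12$, we get

$$
\psi''\ge\tfrac14+\tfrac12(\psi'^2-1)-\tfrac18\psi'\ge\tfrac18\psi'^2 ,
$$

so $\psi'$ blows up at finite $r$. This contradiction proves the statements about $m_*$. A similar dissociation of gauged vortices in a false vacuum is studied in Ref. [14].

## IV. Exact theory on the vortex

### A. Energy of a slice

Let $\mathcal S$ be the set of equivariant fields on the plane with $f\ge F$ and $\xi=n-N\in H^1(\mathbb R^2)$. Their excess tension is

$$
\begin{aligned}
W(n)&=\lim_{R\to\infty}\int_{r<R}\big[e(n)-e(N)\big]d^2x\\
&=\int d^2x\,\Big[\tfrac12|\nabla\xi|^2-\tfrac12\Lambda_N|\xi|^2+V(n)-V(N)-V'(N)\cdot\xi\Big].
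\end{aligned}\tag{7}
$$

The second form uses Eq. (1) and $N\cdot\xi=-|\xi|^2/2$. The boundary term vanishes by Lemma A2.

At large $r$ we have $\Lambda_N\to0$, and the constraint $|\phi_2|\le G$ confines $\phi_2$ to a small disc where $V$ is uniformly convex. There, the part of the integrand without derivatives is at least $c|\xi|^2$. Therefore

$$
W\ge c\|\xi\|_{H^1}^2-C, \tag{8}
$$

and $W$ is lower semicontinuous under $L^2_{\rm loc}$ convergence.

By Eq. (4), setting $\chi=0$ does not increase $W$. A minimizer over $F\le f\le\pi/2$ exists by Eq. (8). It solves Eq. (5), because the lower bound is a solution and the upper bound is a supersolution. Finite energy forces $f(0)=0$, and the strong maximum principle gives $f<\pi/2$. By Lemma A1 the minimizer is a vortex, so it equals $F$ by maximality.

Thus $W\ge0$. By Eq. (4), its zeros are $N$ for $a=1$ and $N_\pm$ for $a=2$. If $W(n_j)\to0$, a subsequence converges weakly to a zero. The nonnegative tail integrals in Eq. (7) then converge too, so the convergence is strong in $L^2$. Hence $W$ has a positive lower bound outside any $L^2$ neighborhood of its zeros.

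We also need to control the core. For $s\le\frac14$,

$$
\int_{r<s}|\nabla_\perp n|^2d^2x\le CW+\frac C{|\ln s|}. \tag{9}
$$

To prove this, note that Eq. (8) bounds $\int_0^1\sin^2\!f\,dr/r$ by $C(1+W)$. So some $t\in[s,\sqrt s]$ has $f(t)^2\le C(1+W)/|\ln s|$. Set $\chi=0$, and replace $f$ on $r<t$ by $\max\{F,\,rf(t)/t\}$. The new field has energy at most $Cf(t)^2+Ct^2$ in that disc, and it still has $W\ge0$. Comparing it with $n$ gives Eq. (9).

Let $A_s$ be the average of $\phi_2$ over the disc $r<s$. The average of $\phi_1$ vanishes, so Poincaré's inequality gives

$$
1-|A_s|^2\le CW+\frac C{|\ln s|}. \tag{10}
$$

Fix $\delta$ so small that the logarithmic terms in Eqs. (9) and (10) are below $\frac14$ for $s\le\delta$. Then $|A_s|\le\frac34$ implies $W\ge c$.

### B. Paths of slices

Let $\mathcal C$ consist of the equivariant $H^1_{\rm loc}(\mathbb R^3)$ fields whose slices lie in $\mathcal S$ for almost every $z$ and which have finite

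$$
\mathcal E(n)=\int dz\,\Big[\tfrac12\|n_z\|_{L^2(\mathbb R^2)}^2+W\big(n(\cdot,z)\big)\Big]. \tag{11}
$$

For changes of compact support, differences of $\mathcal E$ are differences of the original energy. The moduli approximation corresponds to the restriction $f=F$, $\chi=\zeta(z)$.

Every such path is $\frac12$-Hölder continuous in $L^2$. It therefore converges to a zero of $W$ at each end.

We have $|\partial_zA_s|\le\|n_z\|/(\sqrt\pi s)$ and $\mathcal E\ge\int\sqrt{2W}\,\|n_z\|\,dz$. Lowering $|A_s|$ from $\frac34$ to $\frac12$ thus costs an energy of at least $c_1s$, with $c_1$ uniform as $m\to0$. In other words,

$$
\mathcal E<c_1s,\quad s\le\delta\quad\Longrightarrow\quad|A_s(z)|>\tfrac12\ \text{ for all }z. \tag{12}
$$

This energy barrier protects the Skyrmion against unwinding.

## V. Full solutions

### A. Model 1: absence of trapped Skyrmions

Let $T(y,z)=\int(\frac12|n_x|^2+V)\,dx$, and write $\nabla_\parallel=(\partial_y,\partial_z)$. The Bogomol'nyi bound gives $T\ge2$. Finite excess energy means that $T-2$ and $\int|\nabla_\parallel n|^2dx$ are integrable over the plane.

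The stress tensor $\partial_in\cdot\partial_jn-\delta_{ij}e$ is conserved. Integrate over $x$, using a cutoff whose contribution vanishes because the energy in any bounded column is finite. It follows that

$$
\tau_{ij}=\int(\partial_in\cdot\partial_jn-\delta_{ij}e)\,dx+2\delta_{ij},\qquad i,j\in\{y,z\},
$$

is conserved and integrable on the plane.

Testing with a cut-off dilation gives $\int\operatorname{tr}\tau=0$. Since $\operatorname{tr}\tau=-2(T-2)$, almost every line saturates the bound. By continuity, the first-order equations hold on every line. Up to reflection,

$$
n=(\mathbf b\sin f,\cos f),\qquad f=2\arctan e^{x-x_0},
$$

with smooth functions $x_0(y,z)$ and $\mathbf b(y,z)\in S^2$.

The equation $\Delta f=\sin f\cos f\,(1+|\nabla\mathbf b|^2)$ now reduces to

$$
\cos f\,\big(|\nabla x_0|^2-|\nabla\mathbf b|^2\big)=\Delta x_0\qquad\text{for all }x .
$$

So $x_0$ is harmonic and $|\nabla\mathbf b|=|\nabla x_0|$. Finite excess energy gives $\nabla x_0\in L^2$, so $x_0$ and $\mathbf b$ are constant. This proves Theorem 4.

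### B. Model 2: the minimization problem

For $a=2$, call a field in $\mathcal C$ *twisted* if its two ends differ. For $a=1$, call it twisted if $\mathcal E<c_1\delta$ and $A_\delta$ has nonzero winding number. We minimize $\mathcal E$ over twisted fields.

**Trial fields.** For $a=2$, take $f=F$ and $\chi=2\arctan e^{-mz}$. Its energy is $2m\int G^2d^2x$.

For $a=1$, take

$$
\phi_2=G\big[1+\eta(r)(e^{i\zeta(z)}-1)\big].
$$

Here $\eta$ falls from $1$ to $0$ on $[1/m,1/m+1]$, and $\zeta$ rises linearly from $0$ to $2\pi$ over a length $1/m$. This field obeys $|\phi_2|\le G$. Lemma A2 gives $G\le C(m^2+(1+r)^{-2})$ and $|G'|\le C(1+r)^{-2}$. Where $\zeta$ varies, it follows that $\|n_z\|^2\le Cm^2$ and $W\le Cm^2|\ln m|$. Thus $\mathcal E\le Cm|\ln m|$, and the field is twisted for small $m$.

In both cases the infimum tends to zero with $m$.

**Existence of a minimizer.** Choose small disjoint closed $L^2$ balls around the zeros of $W$, on each of which $\operatorname{Re}A_\delta$ has a fixed sign. Let $n_j$ be a minimizing sequence.

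By Hölder continuity and the lower bound on $W$, each $z$ at which $n_j$ lies outside these balls costs a fixed energy in a unit interval around it. Such points are therefore covered by a bounded number of unit intervals. Along a subsequence, these form clusters of bounded length whose mutual distances diverge.

Between clusters the path stays in one ball. Hence some cluster joins different balls ($a=2$) or carries nonzero winding ($a=1$). Translate that cluster to the origin and take a weak $H^1_{\rm loc}$ limit.

The functions $A_\delta$ converge locally uniformly, and the balls are weakly closed. So the limit stays in the appropriate ball on each side of the cluster, and it is twisted. By lower semicontinuity and Fatou's lemma, it is a minimizer $n$.

**The constraint is inactive.** Let $n_t$ be a smooth equivariant variation of $n$ with compact support in $r>0$. It may violate the constraint, but only by $h=(F-f_t)_+=O(t)$. Replace $f_t$ by $\max\{f_t,F\}$, keeping the phase.

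The last two terms of Eq. (4) do not increase. The first term changes by

$$
\int\big[e_0(F)-e_0(F-h)\big]\le C\int h^2=O(t^2),
$$

because $F$ is a critical point of $e_0$. Minimality now gives $\mathcal E(n_t)\ge\mathcal E(n)-O(t^2)$ for both signs of $t$, so the first variation vanishes.

Thus $n$ solves Eq. (1) weakly in $r>0$, and hence on $\mathbb R^3$. Since $u\ge\sin F$, Lemma A1 makes it smooth away from the axis. Lemma A2 also applies to it.

Wherever $\phi_2\ne0$, Eq. (4) shows that

$$
\Delta f\le\frac{\sin f\cos f}{r^2}+U'(f).
$$

By the strong maximum principle, either $f>F$ for all $r>0$ or $f\equiv F$. In the second case equality holds above, which forces $\cos^a\chi\equiv1$. The field would then not be twisted. Therefore $f>F$.

This has two consequences. First, the trial field for $a=2$ is not a minimizer, which gives the strict energy bound in Theorem 1. Second, all small equivariant variations with compact support in $r>0$ are admissible. Hence

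$$
Q_0(X):=\int\Big(|\nabla X|^2+\frac{X_1^2}{r^2}-\Lambda|X|^2+V''[X,X]\Big)r\,dr\,dz\ge0 \tag{13}
$$

for every such variation $X(r,z)\perp p$ of $p=(u,v,w)$.

### C. Model 2: the half-Skyrmion

Let $a=2$, and reflect $z$ if necessary so that $n\to N_\pm$ at $\pm\infty$. Replacing $w$ by $|w|$ gives another minimizer, so we may assume $w\ge0$.

Since $\nu$ is bounded below, Eq. (3) gives $-\Delta w+Cw\ge0$. By the weak Harnack inequality, either $w$ has a positive lower bound on every compact set, or $w\equiv0$. In the first case, Lemma A1 shows that $n$ is smooth everywhere. We now exclude the second case.

Suppose $p=(\sin\alpha,\cos\alpha,0)$ with $F\le\alpha\le\pi-F$. Let $\alpha_h=\alpha(r,z+h)$ for $h>0$. The fields $\min\{\alpha,\alpha_h\}$ and $\max\{\alpha,\alpha_h\}$ are twisted, and their energies sum to $2\mathcal E(n)$. Both are therefore minimizers, and both solve the same scalar elliptic equation in $r>0$. By the strong maximum principle, $\alpha$ and $\alpha_h$ are ordered. The limits at $z=\pm\infty$ then force $\alpha$ to decrease in $z$.

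On a slice, $4\pi\int|\partial_r\cos\alpha|\,dr$ over any radial interval is bounded by the Dirichlet integral over the corresponding annulus. So on almost every slice, $\alpha$ tends to $0$ or $\pi$ at the axis. By Eq. (9), the sign of $\cos\alpha$ on the axis equals that of $A_\delta$ when $W$ is small. Hence both values occur. By monotonicity, the axis value jumps from $\pi$ to $0$ at a single point $z_0$.

On each sphere of radius $s$ about that point, with polar angle $\vartheta$,

$$
\int_{\partial B_s}|\nabla n|^2\ge4\pi\int_0^\pi|\partial_\vartheta\cos\alpha|\,d\vartheta\ge8\pi .
$$

Apply Eq. (13) to $X=(0,0,\eta)$ with $\eta=(1-s/s_1)_+$, which is allowed after a logarithmic cutoff at the axis. The result is $\int|\nabla n|^2\eta^2\le\int|\nabla\eta|^2+C\int\eta^2$, and therefore

$$
\frac{8\pi}3s_1\le\frac{4\pi}3s_1+Cs_1^3 .
$$

This is false for small $s_1$. Hence $w>0$, and $n$ is smooth.

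For large $|z|$, Lemma B1 bounds all derivatives of $n$ uniformly. Together with the $L^2$ convergence of the slices, this gives uniform convergence to $N_\pm$, including derivatives.

Finally, the volume form of $S^3$ is $\pm\,d\theta\wedge dv\wedge dw$, so

$$
B=\pm\frac1\pi\int dv\wedge dw
$$

over the $(r,z)$ half-plane. Apply Stokes' theorem to $\frac12(v\,dw-w\,dv)$. The contribution from $r\to\infty$ vanishes by Lemma A2. Those from $z\to\pm\infty$ vanish by dominated convergence. On the axis $|\phi_2|=1$, and we are left with

$$
|B|=\frac1{2\pi}\Big|\big[\chi(0,z)\big]_{-\infty}^{\infty}\Big| . \tag{14}
$$

Since $w>0$, the phase changes by exactly $\pi$. The symmetry $w\to-w$ fixes the sign of $B$, which completes the proof of Theorem 1.

### D. Model 2: the Skyrmion of unit charge

Let $a=1$. For small $m$ the total excess energy is small, so Lemma B1 applies on every slab. Every minimizer is then smooth, with $|\nabla n|\le K$ for a constant $K$ independent of $m$. It tends uniformly to $N$ at both ends, and Eq. (14) holds.

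For $s\le1/(2K)$ we have $|A_s-\phi_2(0,z)|\le\frac12$. For $1/(2K)\le s\le\delta$, Eq. (12) shows that $A_s\ne0$ once $m$ is small enough. Hence $\phi_2(0,z)$ has the same winding number $k\ne0$ as $A_\delta$.

It remains to show that $|k|=1$. We use a nodal argument in the manner of Courant.

Let $\Omega$ range over the components of $\{w\ne0\}$ in the closed half-plane $r\ge0$. Let $\pi d_\Omega$ be the change of $\chi$ accumulated on the axis intervals contained in $\Omega$. The $d_\Omega$ are integers, only finitely many are nonzero, and $\sum d_\Omega=2k$.

Reversing the sign of $w$ on one component preserves the energy and the Lipschitz bound. It changes the winding on the axis, and hence that of $A_\delta$, to $k-d_\Omega$.

Suppose $|k|\ge2$. Then $w$ has alternating signs at four successive points of the axis. Two disjoint connected open subsets of a half-plane cannot interlace on its boundary, so there are at least three components. One of them has $d_\Omega\ne k$.

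Reversing that component gives another twisted minimizer. It is therefore another smooth solution, with the same $\nu$. Subtracting the two shows that $w\mathbf 1_\Omega$ solves the linear equation for $n_4$ in Eq. (3). This function is nonzero, has one sign, and vanishes on an open set, contradicting the strong maximum principle.

Thus $|k|=1$. Reflecting $w$ if necessary proves Theorem 2.

## VI. Stability

### A. Angular modes

Up to a rotation, the Fourier modes of a perturbation are

$$
\delta\phi_1=(X_1\cos\ell\theta+iq\sin\ell\theta)e^{i\theta},\qquad(\delta v,\delta w)=(X_2,X_3)\cos\ell\theta,\qquad X\perp p .
$$

They decouple in $Q$. With the measure $r\,dr\,dz$, each contributes a positive multiple of

$$
Q_\ell=Q_0(X)+\int u^2\Big|\nabla\frac qu\Big|^2+\int\frac{\ell^2(|X|^2+q^2)+4\ell X_1q}{r^2}.
$$

Here we used $-\Delta u+u/r^2=\Lambda u$. The axisymmetric sector is the same expression with $\ell=0$.

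For $\ell=0$ and $\ell\ge2$, all three terms are nonnegative. This proves the first part of Theorem 3.

For $\ell=1$, transverse translation gives the exact zero mode $Z=(p_r,-u/r)$. Its last component never vanishes, so we can write $(X,q)=\gamma Z+(Y,0)$ with $Y\perp p$. Integrating by parts and using the equation for $Z$ gives

$$
Q_1=\int\Big[|Z|^2|\nabla\gamma|^2+2\nabla\gamma\cdot(p_r\cdot\nabla Y-Y\cdot\nabla p_r)+\frac{|Y|^2}{r^2}\Big]+Q_0(Y).
$$

The terms with $z$ derivatives, including $|Y_z|^2$ from $Q_0$, are

$$
|Y_z+\gamma_zp_r|^2+\frac{u^2}{r^2}\gamma_z^2-2\gamma_z\,Y\cdot p_{rz}\ \ge\ -\frac{r^2}{u^2}|p_{rz}|^2|Y|^2 .
$$

Minimizing pointwise over $\gamma_r$ as well, we obtain $Q_1\ge\int K_z(Y)\,dz$, where

$$
K_z=\int r\,dr\Big[|Y_r|^2+\frac{|Y|^2+Y_1^2}{r^2}-\Lambda|Y|^2+V''[Y,Y]
-\frac{(p_r\cdot Y_r-p_{rr}\cdot Y)^2}{|Z|^2}-\frac{r^2|p_{rz}|^2}{u^2}|Y|^2\Big]. \tag{15}
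$$

We show that $K_z\ge0$ on every slice when $m$ is small.

### B. The limit of small deformation

Suppose this fails along $m_j\to0$ at heights $z_j$, and translate each $z_j$ to zero. Since $\mathcal E\to0$, Lemma B1 gives a subsequence converging smoothly on compact sets. The limit is a $z$-independent solution at $m=0$, with $f\ge\underline f$ and with the decay of Lemma A2.

**The limit is a vortex.** Its component $\phi_2$ is a regular solution of $\phi_2''+\phi_2'/r+\nu\phi_2=0$ with real $\nu$. After a constant phase rotation, it is real with $\phi_2(0)=1$.

Eq. (13) passes to the limit. Applied to $X=(0,0,\eta)$ on long cylinders, it shows that $-\Delta-\nu\ge0$ on radial functions. If $\phi_2$ had a zero, its truncation at the first zero would be a null vector of this nonnegative form. The truncation would then solve the ODE, which is impossible. So the limit is a vortex, whose profile we again call $F$ in this subsection.

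**Its profile is increasing.** We have $F'(0)>0$ because $F\ge\underline f$. The function

$$
H=F'^2+\cos^2F\,\big(r^{-2}-1+\beta\cos^2F\big)
$$

satisfies $H'=-2F'^2/r-2\cos^2F/r^3<0$ and $H(\infty)=0$. Thus $H>0$.

At a first zero of $F'$, this gives $r^{-2}>1-\beta\cos^2F$. But there $F''\le0$, so Eq. (5) gives $r^{-2}\le1-2\beta\cos^2F$. Hence $F'>0$ everywhere.

**The limiting form is coercive.** Write $Y=h_1(\cos F,-\sin F,0)+h_2(0,0,1)$. With the measure $r\,dr$, Eq. (15) becomes

$$
K^\circ=H_1+H_2-\int\frac{F'^4}{|Z|^2}\Big[\Big(\frac{h_1}{F'}\Big)'\Big]^2 ,
$$

where

$$
\begin{aligned}
H_1&=\int\Big[h_1'^2+\Big(\frac{1+\cos2F}{r^2}+U''(F)\Big)h_1^2\Big]
=\int\Big\{F'^2\Big[\Big(\frac{h_1}{F'}\Big)'\Big]^2+\frac{\sin2F}{r^3F'}h_1^2\Big\},\\
H_2&=\int\Big[h_2'^2+\Big(\frac1{r^2}-\nu\Big)h_2^2\Big]
=\int\Big\{\cos^2F\Big[\Big(\frac{h_2}{\cos F}\Big)'\Big]^2+\frac{h_2^2}{r^2}\Big\}.
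\end{aligned}
$$

The second form of $H_1$ follows by differentiating Eq. (5). That of $H_2$ follows from the equation for $\cos F$.

The ratio $rF'/\sin F$ is bounded, so $\kappa=\sup F'^2/|Z|^2<1$. Therefore $K^\circ\ge(1-\kappa)H_1+H_2$.

The second forms of $H_1$ and $H_2$ control $\int_{r<R}|Y|^2$ for each $R$. In the first forms, the potentials tend to $1$ at infinity and are at least $r^{-2}-C$ near the origin. Combining the two forms gives

$$
K^\circ(Y)\ge c\|Y\|_*^2,\qquad\|Y\|_*^2=\int\big(|Y_r|^2+|Y|^2+|Y|^2/r^2\big)\,r\,dr .
$$

**Conclusion.** We have $|Z|\ge u/r\ge c/(1+r)$. By Lemma A2, the coefficients $p_r/|Z|$, $p_{rr}/|Z|$ and $rp_{rz}/u$ are therefore $O(1/r)$, uniformly in $j$. Together with local convergence, this shows that they converge uniformly on the whole half-line. The same is true of $p$, $p_r$, $\Lambda$ and $V''$.

Projecting $Y$ onto the limiting tangent plane changes it by $o(1)\|Y\|_*$. Hence $K_{z_j}(Y)\ge(c-o(1))\|Y\|_*^2$, contrary to our assumption. This proves Theorem 3.

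## VII. Summary and Discussion

We have shown that the confined Skyrmions of Refs. [3, 5] exist in the continuum two-derivative theory. For half-Skyrmions the parameter range is optimal, since the solution exists whenever the host does. For the BEC potential this includes all $0<m_3\le M/3$, and in particular the example $m_3=0.22$, $M=3$ of Ref. [3]. For the potential of Ref. [5] it is the whole range $0<m_3<M$.

The exact solution has a strictly thinner core than its host, and it is strictly lighter than the sine-Gordon Ansatz on that host. For small $m$, neither it nor the $B=1$ solution has an exponentially growing linear mode.

Theorem 4 corrects the corresponding claim of Ref. [3] for domain walls. The lump reported there without higher-derivative terms cannot be an exact static solution of finite excess energy. The baby-Skyrmion stabilized by the Skyrme term is not affected.

Several questions remain open. The range of $m$ in Theorem 2, and in the second part of Theorem 3, is not explicit. We therefore do not certify the particular $B=1$ parameter values used in Ref. [3]. For half-Skyrmions at larger $m$, the bending mode $|\ell|=1$ is the only one left undecided. We have not addressed uniqueness, nonlinear dynamical stability, or the inclusion of higher-derivative terms.

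## Appendix A: Interior and decay estimates

We use the De Giorgi-Nash and Schauder estimates, the weak Harnack inequality and Morrey's growth criterion in their standard forms [15]. The first lemma is a version of the hemisphere regularity principle of Ref. [9].

**Lemma A1.** *Let $n\in H^1$ solve Eq. (1) weakly on a ball, with $h=\hat e\cdot n\ge h_0>0$ for a fixed unit vector $\hat e$. Then $n$ is smooth. Its interior derivative bounds depend only on $h_0$, the radius and $V$.*

*Proof.* The multiplier $\Lambda$ cancels from the equation for $P=n/h$:

$$
\nabla\cdot(h^2\nabla P)=hV'(n)-\big(\hat e\cdot V'(n)\big)n .
$$

This equation is uniformly elliptic with bounded right-hand side, so $P$ is Hölder continuous. Since $h=1/|P|$ and $n=P/|P|$, the Schauder estimates give all higher derivatives. ∎

If $f\ge F$, the lemma applies near any point off the axis, with $\hat e$ along $\phi_1$ at that point. The bounds are uniform on $r\ge r_0$ for each $r_0>0$.

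**Lemma A2.** *Let $n$ be an equivariant solution of model 2 in $r>0$ with $f\ge F$. Suppose that $G\to0$ with $a=2$ and $m<1$, or that $F\ge\underline f$ in the cases of Sec. III. Then, with $p_\infty=(\sqrt{1-g_\infty^2},g_\infty,0)$,*

$$
|\nabla^j(p-p_\infty)|\le C_jr^{-2}\qquad\text{for } r\ge1,\ j\ge0 .
$$

*Proof.* The variable $P=\phi_2/u$ satisfies

$$
\nabla\cdot(u^2\nabla P)=uV'(\phi_2)-u\phi_2/r^2 .
$$

For large $r$, both $\phi_2$ and the critical point $g_\infty$ of $V$ lie in a small disc. There $V$ is uniformly convex, and the map $\phi_2\mapsto P$ is $C^1$-close to the identity. So $V'(\phi_2)\cdot(P-P_\infty)\ge c|P-P_\infty|^2$.

It follows that $\sigma=|P-P_\infty|^2$ obeys

$$
\nabla\cdot(u^2\nabla\sigma)\ge c\sigma-Cr^{-4}.
$$

The function $\sigma$ is bounded, and $\nabla u$ is bounded by Lemma A1. The maximum principle, with a large multiple of $r^{-4}$ as barrier, gives $\sigma\le Cr^{-4}$. Interior estimates then give the derivative bounds. ∎

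## Appendix B: Regularity on the axis at small energy

The following is a small-energy theorem of the type proved in Ref. [10], adapted to the symmetry and the constraint.

**Lemma B1.** *There is $\varepsilon_0>0$ with the following property. If a minimizer from Sec. V B has excess energy at most $\varepsilon_0$ in $|z-z_0|<2$, then it is smooth in $|z-z_0|<1$. The constant $\varepsilon_0$ and the bounds on all derivatives are independent of $z_0$ and uniform as $m\to0$.*

*Proof.* Let $D(s)=\int_{B_s}|\nabla n|^2$ for balls centered at an axis point with $|z-z_0|<\frac32$. By Eq. (9),

$$
D(s_0)\le C\varepsilon_0+Cs_0/|\ln s_0| .
$$

Choosing first $s_0\le\delta/4$ small and then $\varepsilon_0$, we get $D(s_0)\le s_0$. Any change of the field inside such a ball moves $A_\delta$ by at most $\frac18$, so it preserves the winding.

*Decay on the axis.* Suppose $D'(s)\le3$. On the sphere $\partial B_s$, the angle $f$ vanishes at the poles. The inequality used in Sec. V C then gives $1-\cos(\max f)\le D'(s)/8\pi$, so $\cos^2f\ge\frac34$ on the sphere. In particular, $\chi$ has a real $H^1$ lift there.

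In the coordinates $(fe^{i\theta},\chi)$, the target metric on this region lies between $\frac34$ and $1$ times the Euclidean one. Extend these coordinates harmonically into $B_s$. The extension is equivariant, and it has $0\le f\le\max_{\partial B_s}f$.

By expansion in spherical harmonics, the Dirichlet integral of a harmonic function is at most $s/2$ times that of its boundary values. The extension therefore has Dirichlet integral at most $\frac23sD'(s)$. Restoring the constraint $f\ge F$ and including the potential costs at most $Cs^3$. Minimality gives

$$
D(s)\le\tfrac23sD'(s)+Cs^3 .
$$

This inequality also holds trivially when $D'(s)>3$ and $D(s)\le2s$. As long as $D(s)\le2s$, we thus have $(s^{-3/2}D)'\ge-Cs^{1/2}$. Integrating inward from $s_0$, a continuity argument gives

$$
D(s)\le2s_0^{-1/2}s^{3/2}\qquad\text{for } s\le s_0 .
$$

*Gradient bound near the axis.* Let $x$ be at a small distance $r$ from the axis. Any ball $B_t(y)\subset B_{r/2}(x)$ has at least $cr/t$ disjoint rotated copies inside an axial ball of radius $2r$. Hence

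$$
t^{-1}\int_{B_t(y)}|\nabla n|^2\le Cr^{1/2}.
$$

Following Ref. [11], choose $y$ to maximize $\operatorname{dist}(y,\partial B_{r/2}(x))\,|\nabla n(y)|$. Suppose the maximum exceeds $2$, and rescale $B_t(y)$ to unit size, with $t=1/|\nabla n(y)|$. The rescaled field has gradient at most $2$, bounded Laplacian, and gradient $1$ at the center. Interior $C^{1,1/2}$ estimates bound its Dirichlet integral from below, which is a contradiction for small $r$. Therefore $|\nabla n(x)|\le4/r$.

*Continuity.* For small $t\ge r/2$, the decay on the axis gives $\int_{B_t(x)}|\nabla n|^2\le Ct^{3/2}$. For $t<r/2$,

$$
\int_{B_t(x)}|\nabla n|^2\le C\min\{t^3/r^2,\,r^{3/2}\}\le Ct^{9/7}.
$$

Morrey's criterion gives a uniform $C^{1/7}$ bound near the axis. The field then lies in a cap strictly inside a hemisphere on every ball of a fixed small radius, and Lemma A1 completes the proof. ∎
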